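\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\E{\mathscr E}\def\V{\mathscr V}\def\HH{\mathbb H}
\def\dd{\mathrm d}\def\be{\mathbf e}
\def\Var{\operatorname{Var}}\def\Av{\operatorname{Av}}
\def\<{\langle}\def\>{\rangle}

\title{\bf Relaxation of the Low-Temperature $O(N)$ Model on an Arbitrary Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectral gap of the low-temperature Langevin dynamics of the ferromagnetic $O(N)$ model on any connected graph. If the graph has $n$ vertices and maximal effective resistance $R$, and $N\ge4$, then the gap lies between $(N-1)/n$ and $(1+\varepsilon)(N-1)/n$ as soon as $\beta\ge CR\log^3n$. For $N=3$ the same holds when $\beta$ is polynomially large in $n$. This settles the metastability conjecture of Caputo, Ott and Shapira for $N\ge3$: it is true for $N\geq4$, and false as stated for $N=3$.
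\end{abstract}

\section{Introduction}

This work addresses questions of Caputo, Ott and Shapira \cite{COS24} about the Langevin dynamics associated to the energy
$$H(\sigma)=\sum_{\{i,j\}\in E}|\sigma_i-\sigma_j|^2,\qquad \sigma:V\to S^{N-1},$$
on a graph $G=(V,E)$. At low temperature a configuration resembles a continuous map into the sphere, and one expects such maps to be able to trap the dynamics. This does happen for $N=2$ on a cycle, where the relaxation time is exponential in the inverse temperature $\beta$, see \cite{CS21,COS24}. It is conjectured in \cite[Section 1.2]{COS24} that, if $G$ discretizes a compact manifold, exponential growth in $\beta$ occurs exactly when the Dirichlet energy of maps from that manifold to $S^{N-1}$ has a non-constant local minimum. Quantitative bounds in dimension $d>1$ are left there as an open problem. The same paper conjectures that the relaxation time of a box of side $L$ in $\Z^d$ is at most of order $L^d$ at fixed temperature, and points out that even a polynomial bound is unknown.

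Sharp results are available at high temperature \cite{BB19,LL26} and for the complete graph \cite{BM20}. At low temperature, \cite{COS24} treats paths and cycles. For the cycle and $N\ge3$ it gives a bound linear in $\beta$, with prefactor $e^{CL\log L}$ when $N=3$. General results for potentials with strict saddles \cite{LE23,C26} take $\beta$ polynomially large in the dimension of the state space. The zero-temperature picture is well understood. By an averaging argument going back to Lawson and Simons \cite{LS73}, there is no non-constant stable harmonic map into $S^{N-1}$ for $N\ge4$ \cite{Le82}. On a connected graph, $H$ has no non-constant local minimum for $N\ge3$ \cite{MTG18,MB24}.

In this paper we show that for $N\ge3$ the slowest motion at low temperature is the global rotation of the spins, and we obtain the gap with its exact leading constant on every graph. For $N\ge4$ on a box or torus in $\Z^d$, $d\geq2$, we only need $\beta$ to be polylogarithmic in $L$. To our knowledge no polynomial bound was known in that range. We do not reach a fixed temperature on $\Z^d$.

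The zero-temperature argument deforms $\sigma$ along the conformal vector fields of the sphere. At positive temperature these fields also dilate the thermal fluctuations, at an entropic cost of order $n$, so they only help when $\beta$ is of order $n$ or more. We use instead volume-preserving rotations adapted to a coarse profile of $\sigma$. The profile is read off from a noisy observation, whose cost is proportional to the energy of the profile and not to $n$. The main estimate compares the mean spin current with the current of the profile.

Section 2 contains the framework and the main results, and reduces them to two propositions. Sections 3 and 4 provide the tools, and the two propositions are proved in Sections 5 and 6.

\section{A Diffusion Process on Spin Configurations}

Throughout, $N\ge3$ and $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices and diameter $\Delta$. We fix a vertex $o$ and orient the edges. An edge is always written $e=(i,j)$, and $\nabla_e\varphi=\varphi_j-\varphi_i$. For a scalar or vector valued $\varphi$ on $V$ put $H(\varphi)=\sum_e|\nabla_e\varphi|^2$ and $|\varphi|_\infty=\max_i|\varphi_i|$. Let $R$ be the maximal effective resistance between two vertices, that is, the least constant with
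\begin{equation}\label{R}
|\varphi_k-\varphi_l|^2\le R\,H(\varphi)\qquad\text{for all }\varphi\text{ and }k,l\in V.
\end{equation}
Then $1/n\le R\le\Delta\le n$. Unless stated otherwise, constants $c,C$ and those implicit in $O(\cdot)$ depend only on $N$. A subscript indicates further dependence.

Let $\Omega=(S^{N-1})^V$, with product surface measure $\dd\sigma$, and let $\mu$ be the probability measure
$$\mu(\dd\sigma)\ \propto\ e^{-\beta H(\sigma)/2}\dd\sigma\ \propto\ \exp\Big(\beta\sum_e\sigma_i\cdot\sigma_j\Big)\dd\sigma .$$
Write $D_i$ for the spherical gradient in $\sigma_i$, and $|Df|^2=\sum_i|D_if|^2$. The Langevin dynamics is the diffusion associated with the Dirichlet form $\E(f)=\mu(|Df|^2)$. Its spectral gap is
$$\lambda=\inf\big\{\E(f)/\Var_\mu(f):\ f\in C^\infty(\Omega)\text{ non-constant}\big\}.$$

\begin{thm}\label{T1}
Let $N\ge4$ and $\varepsilon\in(0,1)$. There is $C_\varepsilon$ such that, for every $G$ and every $\beta\ge C_\varepsilon R\log^3n$,
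\begin{equation}\label{main}
\frac{N-1}{n}\le\lambda\le(1+\varepsilon)\frac{N-1}{n}.
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Let $N\ge3$ and $\varepsilon\in(0,1)$. There is $C_\varepsilon$ such that \eqref{main} holds for every $G$ and every $\beta\ge C_\varepsilon n\Delta^3$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item[$(a)$] For a box with free boundary, or a torus, of side $L$ in $\Z^d$, it is classical that $R\le C_d$ if $d\ge3$ and $R\le C\log L$ if $d=2$. Hence for $N\ge4$ we have $1/\lambda\le L^d/(N-1)$ once $\beta\ge C_d\log^3L$, respectively $\beta\ge C\log^4L$. For $d\ge3$ the condition for \eqref{main} is optimal up to the logarithms, because $\lambda$ is of order one for small $\beta$ \cite{BB19}.
\item[$(b)$] The generator in \cite{COS24} is $1/\beta$ times ours, so the relaxation time there is $\beta/\lambda$. For $N\ge3$ it is asymptotic to $\beta n/(N-1)$ as $\beta\to\infty$, on every graph. Together with \cite{Le82}, this proves the metastability conjecture for $N\ge4$ and every manifold. That includes the case of maps $S^3\to S^3$ singled out in \cite{COS24}.
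\item[$(c)$] For $N=3$, non-constant holomorphic maps from $S^2$ or $\mathbb T^2$ to $S^2$ minimize the energy in their homotopy classes. They are non-strict local minima, and yet there is no exponential growth. So the conjecture fails as stated for $N=3$. We do not know whether Theorem \ref{T1} holds for $N=3$.
\end{enumerate}
\end{rem}

Both theorems follow from two estimates, on the two sides of the set of aligned configurations
$$A_s=\big\{\sigma\in\Omega:\ |\sigma_k-\sigma_l|\le s\text{ for all }k,l\in V\big\}.$$

\begin{prp}\label{Pout}
Let $s,\varepsilon\in(0,1)$ and $f\in C^\infty(\Omega)$.
\begin{enumerate}
\item[$(1)$] If $N\ge4$ and $\beta\ge C_{s,\varepsilon}R\log^3n$, then
$\displaystyle\ \mu(f^21_{A_s^c})\le\varepsilon\mu(f^2)+C_s\frac{nR}{\beta}\E(f)$.
\item[$(2)$] If $N\ge3$ and $\beta>0$, then
$\displaystyle\ \mu(f^21_{A_s^c})\le C_s\frac{n\Delta^3}{\beta}\big(\mu(f^2)+\E(f)\big)$.
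\end{enumerate}
\end{prp}

\begin{prp}\label{Pin}
Let $s_0=1/(10N)$ and $\beta\ge CR\log n$. For every smooth $f$ invariant under the diagonal action of $SO(N)$ there is $\bar f\in\R$ with
$$\mu\big((f-\bar f)^21_{A_{s_0}}\big)\le C\,\frac{nR\log^2n}{\beta}\,\E(f).$$
\end{prp}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Write $f=f_0+f_1$, where $f_0$ is the average of $f$ over $SO(N)$. The two parts are orthogonal both in $L^2(\mu)$ and for $\E$.

Let $L^{kl}$, $k<l$, generate the rotations in the coordinate planes, and let $L_i^{kl}$ be their action on $\sigma_i$. The least non-zero eigenvalue of the Casimir operator $-\sum(L^{kl})^2$ on $SO(N)$ is $N-1$. Apply this to $g\mapsto f_1(g\sigma)$, which has Haar mean zero, and integrate in $\sigma$:
$$(N-1)\mu(f_1^2)\le\sum_{k<l}\mu\Big(\Big(\sum_iL_i^{kl}f_1\Big)^2\Big)\le n\,\E(f_1).$$
For $f_0$, add Proposition \ref{Pin} to Proposition \ref{Pout} for $f_0-\bar f_0$, with $s=s_0$. Under either hypothesis on $\beta$, with a large enough constant, we get
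$$\mu\big((f_0-\bar f_0)^2\big)\le\frac12\mu\big((f_0-\bar f_0)^2\big)+\frac{n}{2(N-1)}\E(f_0).$$
For Theorem \ref{T2} we used $R\log^2n\le n\Delta^3$. This proves the lower bound in \eqref{main}.

The $N$ components of $\sum_i\sigma_i$ have mean zero, and their Dirichlet energies add up to $(N-1)n$. Their variances add up to at least $n^2(1-s^2/2)\mu(A_s)$. Taking $s$ small and $f=1$ in Proposition \ref{Pout} gives the upper bound.
\end{proof}

\section{Convex Gradient Fields}

Fix a smooth even function $\V$ with $\V(t)=1-\cos t$ for $|t|\le1/2$, with $1/2\le\V''\le1$, and with $\V'''$ bounded. Let $\HH=\{\theta\in\R^V:\theta_o=0\}$, with norm $\|\theta\|_\HH^2=\beta H(\theta)$. By \eqref{R}, $|\theta|_\infty\le\sqrt{R/\beta}\,\|\theta\|_\HH$. For $\kappa\in[1/25,1]^E$ put
$$U_\kappa(\theta)=\beta\sum_e\kappa_e\V(\nabla_e\theta).$$
Let $m_\kappa\propto e^{-U_\kappa}$ on $\HH$, and let $\tilde m_\kappa\propto e^{-U_\kappa-\beta\theta_o^2/(2R)}$ on $\R^V$. Thus $\tilde m_\kappa$ is obtained from $m_\kappa$ by adding an independent $\mathcal N(0,R/\beta)$ constant.

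Both measures are even, and $U_\kappa''\ge\frac1{50}\mathrm{Id}$ on $\HH$. By Gaussian concentration for uniformly log-concave measures \cite[Chapter 5]{BGL14}, under either measure
\begin{equation}\label{gauss}
\PP(|\theta_i|>t)\le2e^{-c\beta t^2/R},\qquad \|\theta_i\|_{L^p}\le C\sqrt{pR/\beta}\quad(p\ge2).
\end{equation}

\begin{lem}\label{Lstab}
Let $\rho=\sqrt{R\log n/\beta}$. If $\rho\le c$, then $m_\kappa$ and $m_{\kappa'}$ can be coupled so that $\EE|\theta-\theta'|_\infty\le C\rho\,|\kappa-\kappa'|_\infty$.
\end{lem}

\begin{proof}
We bound Malliavin derivatives through a damped flow, as is done for path space inequalities in \cite{CHL97,RWZZ17}. Let $\dot\kappa=\kappa'-\kappa$, let $U=U_{\kappa+s\dot\kappa}$ for $s\in[0,1]$, and let $\dot U=\partial_sU$. Gradients are taken in $\HH$. With one Brownian motion $B$ on $\HH$ for all $s$, solve
$$\dd\theta_t=-U'(\theta_t)\dd t+\sqrt2\,\dd B_t,\qquad\theta_0=0.$$
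Then $w=\partial_s\theta$ satisfies $\partial_tw=-U''w-\dot U'$. It has all moments, locally uniformly in $t$. It is odd in $B$, and hence centred.

Let $\xi$ and $\zeta$ be the derivatives of $\theta$ and $w$ when $B$ is shifted by $\int_0^\cdot h_r\dd r$, where $\int\|h_r\|_\HH^2\dd r=1$. They vanish at $t=0$ and solve
$$\partial_t\xi=-U''\xi+\sqrt2\,h,\qquad\partial_t\zeta=-U''\zeta-U'''[w,\xi]-\dot U''\xi .$$
The form of $U$ gives $\|U'''[w,\xi]\|_\HH\le C|w|_\infty\|\xi\|_\HH$ and $\|\dot U''\xi\|_\HH\le|\dot\kappa|_\infty\|\xi\|_\HH$. Since $U''\geq\frac1{50}\mathrm{Id}$, we get $\|\xi_t\|_\HH\le C$ and
$$|\zeta_t|_\infty\le C\sqrt{R/\beta}\int_0^te^{-(t-r)/50}\big(|w_r|_\infty+|\dot\kappa|_\infty\big)\dd r .$$
So the right side bounds the Cameron--Martin norm of the Malliavin derivative $\mathbf Dw_t(i)$, for each $i$.

On Wiener space, $\|F-\EE F\|_{L^p}\le C\sqrt p\,\big\||\mathbf DF|\big\|_{L^p}$ for $p\ge2$ \cite{AS94}. Take $p=2+\log n$, so that $n^{1/p}\le e$. Then $\Theta=\sup_{t\le T}\big\||w_t|_\infty\big\|_{L^p}$ satisfies $\Theta\le C\rho(\Theta+|\dot\kappa|_\infty)$. For small $\rho$ this gives $\Theta\le C\rho|\dot\kappa|_\infty$, uniformly in $T$. Integrate in $s$ and let $t\to\infty$. The laws at $s=0$ and $s=1$ converge to $m_\kappa$ and $m_{\kappa'}$, and any weak limit point of the joint laws is the required coupling.
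\end{proof}

We also need a monotonicity property of the Knothe map \cite{Kn57}.

\begin{lem}\label{Lknothe}
Let $\mathsf p,\mathsf q$ be smooth probability densities on $\R^m$, each positive exactly on a bounded open box. There is a coupling $X\sim\mathsf p$, $Y\sim\mathsf q$ such that, for every $i$ and every $z\in\R$,
$$\EE\big[(X_i-Y_i-z)\big(\partial_i\log\mathsf p(X)-\partial_i\log\mathsf q(Y)\big)\big]\ge0 .$$
\end{lem}

\begin{proof}
Both logarithmic derivatives have mean zero, so we may take $z=0$. Let $Y=T(X)$, where $T$ is the Knothe map. It is a triangular diffeomorphism between the boxes, with $\partial_iT_i>0$. Since $T_i$ is bounded and increasing in $x_i$, integration by parts gives
$$\EE[(X_i-Y_i)\partial_i\log\mathsf p(X)]=\EE\,\partial_iT_i(X)-1.$$
The same computation for $T^{-1}$ gives $\EE[(Y_i-X_i)\partial_i\log\mathsf q(Y)]=\EE[1/\partial_iT_i(X)]-1$. Add the two identities and use $t+1/t\ge2$.
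\end{proof}

\section{The Spin Current}

Equip $\Lambda^2\R^N$ with the scalar product $\<x\wedge x',z\wedge z'\>=(x\cdot z)(x'\cdot z')-(x\cdot z')(x'\cdot z)$. The current through $e=(i,j)$ is $J_e(\sigma)=\sigma_i\wedge\sigma_j$. Note that $|J_e(\sigma)|\le|\nabla_e\sigma|$.

\begin{prp}\label{Pcur}
There are $\delta_0>0$ and $C$ such that the following holds for $\delta\le\delta_0$ and $\beta\ge C_\delta R\log n$. Let $y\in(\R^N)^V$. Let $\nu=h\mu$ be a probability measure, where $h\ge0$ is smooth and positive exactly on $\{|\sigma-y|_\infty<3\delta\}$. Let $u$ minimize $H$ on $\{u\in\Omega:|u-y|_\infty\le6\delta\}$, and put
$$S=\int\sum_i|D_ih|\,\dd\mu,\qquad M=H(u)+\frac S\beta+\frac1{\sqrt{\beta R}}.$$
\begin{enumerate}
\item[$(1)$] $\sum_e\<\nu(J_e),J_e(u)\>\ge\sum_e|J_e(u)|^2-C\sqrt\delta\,M$.
\item[$(2)$] There is a random $v\in(\R^N)^V$, coupled with $\sigma\sim\nu$, such that $|v|_\infty\le1$, $\EE H(v)\le CM$, and $\|\sigma_i-v_i\|_{L^p}\le C\sqrt{pR/\beta}$ for all $i$ and $p\ge2$.
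\end{enumerate}
\end{prp}

It matters that $C$ is independent of $\delta$, and that the errors are measured by $M$ rather than by the thermal energy, which is of order $n/\beta$. The proof conditions on all but one angle at each site. The resulting $XY$ model is compared with an even gradient field by a coupling, in the spirit of \cite{FS97}.

\begin{proof}
We have $|\sigma-u|_\infty\le9\delta$ almost surely. Call $e$ \emph{long} if $|\nabla_eu|>\sqrt\delta$, and \emph{short} otherwise. There are at most $H(u)/\delta$ long edges.

Let $\Av$ denote the uniform average over orthonormal pairs $(a,b)$ in $\R^N$. Fix a smooth $\eta\ge0$ on $[-1,1]$ that is positive exactly on $(1/2,1]$. After multiplying $\eta$ by a constant, we have for every unit vector $x$
\begin{equation}\label{av}
\Av\big[\eta(x\cdot a)^2\<A,a\wedge b\>\<A',a\wedge b\>\big]=\<A,A'\>,\qquad A\in x\wedge\R^N,\ A'\in\Lambda^2\R^N .
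\end{equation}
Indeed, the bilinear form on the left is invariant under the orthogonal maps fixing $x$. The map equal to $-1$ on $x^\perp$ shows that $x\wedge x^\perp$ and $\Lambda^2x^\perp$ are orthogonal for this form. On $x\wedge x^\perp\cong x^\perp$ it is a positive multiple of the scalar product.

\smallskip\noindent\emph{Step 1: a coupling.}
Fix $(a,b)$. Let $\eta_i=\eta(u_i\cdot a)$ and $V_a=\{i:u_i\cdot a>1/4\}$. On $\{x\in S^{N-1}:x\cdot a>1/5\}$ write
$$(x\cdot a,\,x\cdot b)=r(x)\big(\cos\theta(x),\sin\theta(x)\big),\qquad|\theta(x)|<\pi/2 .$$
The functions $r$ and $\theta$ are uniformly Lipschitz. For $i\in V_a$ let $\theta_i=\theta(\sigma_i)$ and $\psi_i=\theta(u_i)$. Call an edge \emph{regular} if it is short and both ends are in $V_a$. If $\eta_i>0$, every edge at $i$ is regular or long.

Let $\mathcal G$ be generated by the $\sigma_i$, $i\notin V_a$, and the projections of the $\sigma_i$, $i\in V_a$, on $\{a,b\}^\perp$. Put $\kappa_e=r(\sigma_i)r(\sigma_j)$ for regular $e$, and $\kappa_e=1$ otherwise. This is $\mathcal G$-measurable. For regular $e$,
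$$\sigma_i\cdot\sigma_j=\kappa_e\cos\nabla_e\theta+(\text{a $\mathcal G$-measurable term}),\qquad J^{ab}_e(\sigma):=\<J_e(\sigma),a\wedge b\>=\kappa_e\sin\nabla_e\theta .$$
Given $\mathcal G$, the vector $(\theta_i)_{i\in V_a}$ has a smooth density $\mathsf p\propto h\exp(\beta\sum_e\sigma_i\cdot\sigma_j)$, positive exactly on an open box.

Let $\chi(\theta')=\prod_{i\in V}\chi_0(\theta'_i/\delta)$, where $0\le\chi_0\le1$ is smooth and even, equals $1$ on $[-\frac12,\frac12]$, and is positive exactly on $(-1,1)$. Let $\mathsf q$ be the density of $\chi\tilde m_\kappa/\tilde m_\kappa(\chi)$. By \eqref{gauss} and the assumption on $\beta$, we have $\tilde m_\kappa(\chi)\ge1/2$ and
\begin{equation}\label{force}
\int\Big(\sum_i|\partial_i\log\chi|+\frac{\beta|\theta'_o|}{R}\Big)\mathsf q\,\dd\theta'\le C\sqrt{\beta/R}.
\end{equation}
Given $\mathcal G$, sample $\theta'$ off $V_a$ from the marginal of $\mathsf q$. Then couple $\mathsf p$ with the conditional law of $\theta'$ on $V_a$ by Lemma \ref{Lknothe}. In this way $\sigma\sim\nu$, and $\theta'$ has the even law $\mathsf q$ given $\mathcal G$.

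On $V_a$ put $\varphi=\theta-\theta'$ and $w=\varphi-\psi$, so that $|w_i|\le C\delta$. For regular $e$ both $\nabla_e\theta$ and $\nabla_e\theta'$ are $O(\sqrt\delta)$, and so
\begin{equation}\label{lin}
\sin\nabla_e\theta-\sin\nabla_e\theta'=(1+O(\delta))\nabla_e\varphi .
\end{equation}

\smallskip\noindent\emph{Step 2: an energy estimate.}
Let $F=\eta^2w$ on $V_a$ and $F=0$ elsewhere. By Lemma \ref{Lknothe},
$$\EE\sum_{i\in V_a}F_i\big(\partial_i\log\mathsf p(\theta)-\partial_i\log\mathsf q(\theta')\big)\ge0 .$$
The regular edges contribute $-\beta\,\EE\sum\kappa_e(\sin\nabla_e\theta-\sin\nabla_e\theta')\nabla_eF$. Each long edge contributes $O(\beta\delta)$, and the other edges contribute nothing. The factor $h$ contributes $O(\delta S)$, and the remaining terms are covered by \eqref{force}. Therefore
$$\EE\sum_{e\text{ regular}}\kappa_e(\sin\nabla_e\theta-\sin\nabla_e\theta')\nabla_eF\le CM .$$
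Let $\bar\eta_e^{\,2}=(\eta_i^2+\eta_j^2)/2$. For regular $e$,
$$\nabla_eF=\bar\eta_e^{\,2}\nabla_ew+\tfrac12(w_i+w_j)\nabla_e(\eta^2)=\bar\eta_e^{\,2}\nabla_e\varphi+O(\bar\eta_e|\nabla_eu|).$$
By \eqref{lin}, $\kappa_e\ge1/25$ and Young's inequality,
\begin{equation}\label{cacc}
\EE\sum_{e\text{ regular}}\bar\eta_e^{\,2}(\nabla_e\varphi)^2\le CM .
\end{equation}

\smallskip\noindent\emph{Step 3: proof of $(1)$.}
Let $\omega_i=\EE w_i=\EE\theta(\sigma_i)-\theta(u_i)$. Put $\Xi_i=\eta_i^2r(u_i)^2\omega_i$ on $V_a$ and $\Xi_i=0$ elsewhere. Let $e$ be regular and $\kappa_e^u=r(u_i)r(u_j)$, so that $\kappa_e=\kappa_e^u+O(\delta)$. Since $\EE[\kappa_e\sin\nabla_e\theta']=0$, \eqref{lin} gives
$$\nu(J_e^{ab})=\kappa_e^u\,\EE\nabla_e\varphi+O(\delta)\,\EE|\nabla_e\varphi| .$$
Moreover $J_e^{ab}(u)=\kappa_e^u\nabla_e\psi+O(\delta|\nabla_eu|)$. As $|\omega_i|\le C\delta$, we also have $\nabla_e\Xi=\eta_i^2\kappa_e^u\nabla_e\omega+O(\delta|\nabla_eu|)$. Hence
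$$\eta_i^2\big(\nu(J_e^{ab})-J_e^{ab}(u)\big)=\nabla_e\Xi+O(\delta)\big(\bar\eta_e\EE|\nabla_e\varphi|+|\nabla_eu|\big).$$
For a long edge, the left side and $\nabla_e\Xi$ are both $O(\delta)=O(\sqrt\delta|\nabla_eu|)$. For any other edge both vanish. Multiply by $J_e^{ab}(u)$, sum over $e$ and use \eqref{cacc}. Then average over $(a,b)$ with \eqref{av}, taking $x=u_i$. This yields
\begin{equation}\label{pair}
\sum_e\<\nu(J_e)-J_e(u),J_e(u)\>\ge\Av\sum_eJ_e^{ab}(u)\nabla_e\Xi-C\sqrt\delta\,M .
\end{equation}

Define $\xi_i=\Av\big[\Xi_i\big((u_i\cdot a)b-(u_i\cdot b)a\big)\big]$, which is tangent to the sphere at $u_i$. Direct differentiation shows that the first term on the right of \eqref{pair} is the derivative of $H/2$ at $u$ in the direction $\xi$. We show that it is non-negative.

Let $\bar\sigma_i=\nu(\sigma_i)$. Then $\bar\sigma_i\cdot u_i=1+O(\delta^2)$ and $\Xi_i=\eta_i^2\<u_i\wedge\bar\sigma_i,a\wedge b\>+O(\delta^2)$. By \eqref{av}, for every $z\in\R^N$,
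$$\xi_i\cdot z=\<u_i\wedge\bar\sigma_i,u_i\wedge z\>+O(\delta^2|z|)=(\bar\sigma_i-u_i)\cdot z+O(\delta^2|z|).$$
Suppose $|u_i-y_i|=6\delta$ and take $z=u_i-y_i$. Since $|\bar\sigma_i-y_i|\le3\delta$, we get $\xi_i\cdot z\le-18\delta^2+O(\delta^3)<0$. So moving $u$ slightly in the direction $\xi$ respects all the constraints. By minimality the derivative is non-negative, and $(1)$ follows.

\smallskip\noindent\emph{Step 4: proof of $(2)$.}
Fix finitely many unit vectors $a^k$ and a smooth partition of unity $(\alpha_k)$ on the sphere, with $\alpha_k$ supported in $\{x\cdot a^k>3/4\}$. Complete each $a^k$ to an orthonormal basis by vectors $b^{k,l}$, $1\le l\le N-1$. Let $\Psi_k(t)$ be the unit vector in the direction of $a^k+\sum_l(\tan t_l)b^{k,l}$. This map recovers a point of the hemisphere around $a^k$ from its $N-1$ angles. It is Lipschitz on $[-1.2,1.2]^{N-1}$, and this cube contains all the arguments used below.

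Perform Step 1 for each pair $(a^k,b^{k,l})$, conditionally independently given $\sigma$, and set
$$v_i=\sum_k\alpha_k(u_i)\,\Psi_k\big((\varphi_i^{k,l})_l\big).$$
Then $|v_i|\le1$ and $|v_i-\sigma_i|\le C\max_{k,l}|(\theta')^{k,l}_i|\le C\delta$. The moment bound follows from \eqref{gauss} and $\tilde m_\kappa(\chi)\ge1/2$.

For a long edge, $|\nabla_ev|\le|\nabla_eu|+C\delta\le C|\nabla_eu|$. If $e$ is short and $\alpha_k(u_i)+\alpha_k(u_j)>0$, then $e$ is regular for all pairs $(a^k,b^{k,l})$, with $\bar\eta_e\ge c$. Summing over these $k$, we obtain $|\nabla_ev|\le C|\nabla_eu|+C\sum_{k,l}\bar\eta_e^{\,k}|\nabla_e\varphi^{k,l}|$. Now \eqref{cacc} gives $\EE H(v)\le CM$.
\end{proof}

\section{Instability of Non-Aligned Configurations}

In this section we prove Proposition \ref{Pout}. Both parts rest on the following variant of the classical Bogoliubov inequality \cite{Me67}. Let $\Phi$ be a smooth function and $X$ a smooth vector field on $\Omega$, and let $\mathsf b=X\Phi-\operatorname{div}X$. For smooth $g$,
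\begin{equation}\label{hardy}
\int g^2(-X\mathsf b)\,e^{-\Phi}\dd\sigma\le\int(Xg)^2e^{-\Phi}\dd\sigma .
\end{equation}
Indeed, integration by parts gives $\int X(g^2\mathsf b)e^{-\Phi}=\int g^2\mathsf b^2e^{-\Phi}$. So the left side equals $\int(2g\mathsf b\,Xg-g^2\mathsf b^2)e^{-\Phi}$, which is at most the right side. Below, $\be_1,\dots,\be_N$ is the standard basis of $\R^N$.

\begin{proof}[Proof of Proposition \ref{Pout} $(2)$]
Let $X_l$ move each $\sigma_i$ with velocity $\be_l-(\be_l\cdot\sigma_i)\sigma_i$. These are the fields used in \cite{LS73,Le82,MTG18}. With $t=\sigma_i\cdot\sigma_j$ we have $X_lt=(1-t)\,\be_l\cdot(\sigma_i+\sigma_j)$, and hence
$$\sum_lX_l^2t=2(1-t)(N-2-t)\ge\tfrac12|\nabla_e\sigma|^4 .$$
Also $\operatorname{div}X_l=-(N-1)\sum_i\be_l\cdot\sigma_i$, so that $\sum_lX_l\operatorname{div}X_l=-(N-1)^2n$. Finally $\sum_l(X_lf)^2\le n|Df|^2$. Summing \eqref{hardy} over $l$ gives
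$$\frac\beta2\,\mu\Big(f^2\sum_e|\nabla_e\sigma|^4\Big)\le n\E(f)+(N-1)^2n\,\mu(f^2).$$
On $A_s^c$, H\"older's inequality along a shortest path gives $\sum_e|\nabla_e\sigma|^4\ge s^4/\Delta^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pout} $(1)$]
Replacing $f$ by $\sqrt{f^2+t}$ and letting $t\downarrow0$, we may assume $f>0$. Normalize $\mu(f^2)=1$ and write $I=\E(f)$. We fix $\delta\le\min(\delta_0,s/36)$, small enough for Step 2 below, depending only on $N$ and $s$. Let $p\ge4$ be an even integer in $[B\log n,B\log n+2]$, where $B=B(N,\delta,\varepsilon)$ is large. In particular $n2^{-p}\le1$.

\smallskip\noindent\emph{Step 1: a noisy observation.}
We decompose $\mu$ by conditioning on an auxiliary variable, as in stochastic localization \cite{El13}. On $(\R^N)^V$ let $\|y\|^2=H(y)+|y_o|^2/R$, so that $|y|_\infty^2\le2R\|y\|^2$. Let $\gamma$ be the Gaussian measure with density proportional to $e^{-\tau\|y\|^2/2}$. Take $\tau=C_\delta pR$, so large that $\gamma(|y_i|^p)\le(\delta/4)^p$ for all $i$. Put
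$$W(x)=\Big(\frac{|x|}\delta\Big)^p,\quad\Lambda(\sigma,y)=\sum_iW(\sigma_i-y_i),\quad Z(\sigma)=\int e^{-\Lambda}\dd\gamma,\quad q(\sigma,y)=\frac{e^{-\Lambda(\sigma,y)}}{Z(\sigma)}.$$
By Pr\'ekopa's theorem (see \cite{BL76}), $\log Z$ is concave on $(\R^N)^V$. Since $\int q\log q\,\dd\gamma\ge0$,
\begin{equation}\label{ent}
\int\Lambda\,q\,\dd\gamma\le-\log Z(\sigma).
\end{equation}
Shifting $\gamma$ by any $v\in(\R^N)^V$ and using Jensen's inequality, we get
\begin{equation}\label{CM}
0\le-\log Z(\sigma)\le\frac\tau2\|v\|^2+\sum_i\Big(\frac{2|\sigma_i-v_i|}{\delta}\Big)^p+1 .
\end{equation}
With $v=\sigma$ this gives $-\log Z\le C_\delta pn^3$ on $\Omega$.

Let $\PP(\dd\sigma,\dd y)=f^2q\,\mu(\dd\sigma)\gamma(\dd y)$, with expectation $\EE$. Let $K=1+\EE\Lambda$ and $\mathcal F=\{|\sigma-y|_\infty>2\delta\}$. On $\mathcal F$ we have $\Lambda>2^p$. By \eqref{ent} and the choice of $B$,
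\begin{equation}\label{far}
\PP(\mathcal F)\le C_\delta pn^32^{-p}\le\min(\varepsilon/2,\,n^{-4}).
\end{equation}
Put $\Gamma(\sigma,y)=\sum_i(|W'|+|W''|)(\sigma_i-y_i)$ and $\bar\Gamma(\sigma)=\int\Gamma q\,\dd\gamma$. For $t\ge0$, both $t^{p-1}$ and $t^{p-2}$ are at most $4t^p+2^{2-p}$. Therefore
\begin{equation}\label{Gamma}
\sum_i|\partial_{\sigma_i}\log Z|\le\bar\Gamma,\qquad\EE\bar\Gamma=\EE\Gamma\le C_\delta p^2K .
\end{equation}

Let $0\le\chi_1\le1$ be smooth on $[0,\infty)$, equal to $1$ on $[0,2]$ and positive exactly on $[0,3)$. Define
$$g_y(\sigma)=f(\sigma)\prod_i\chi_1(|\sigma_i-y_i|/\delta),\qquad m(y)=\int g_y^2\,q\,\dd\mu .$$
If $m(y)>0$, then Proposition \ref{Pcur} applies to $\nu_y=m(y)^{-1}g_y^2q\mu$. Denote the corresponding objects by $u^y,S_y,M_y$. Write $[\,\cdot\,]$ for integration against the sub-probability measure $m(y)\gamma(\dd y)$. The cutoff equals one outside $\mathcal F$. Thus \eqref{far}, \eqref{Gamma} and the Cauchy--Schwarz inequality give
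\begin{equation}\label{cost}
[S_y]\le2\sqrt{nI}+C_\delta p^2K,\qquad n\iint|Dg_y|^2q\,\dd\mu\,\dd\gamma\le2nI+C_\delta .
\end{equation}
In particular $[M_y]<\infty$.

\smallskip\noindent\emph{Step 2: rotations adapted to the profile.}
Fix $y$ with $m(y)>0$, and write $u=u^y$. Let $X_l$ move $\sigma_i$ with velocity $L_{l,i}\sigma_i$, where $L_{l,i}=\be_lu_i^{T}-u_i\be_l^{T}$. These matrices are antisymmetric, of norm at most one, and independent of $\sigma$. Hence $\operatorname{div}X_l=0$. We have
\begin{gather*}
X_l^2(\sigma_i\cdot\sigma_j)=\sigma_i^T(L_{l,i}^2-2L_{l,i}L_{l,j}+L_{l,j}^2)\sigma_j,\\
\sum_lL_{l,i}L_{l,j}=-(u_i\cdot u_j)\mathrm{Id}-(N-2)u_iu_j^T .
\end{gather*}
Consequently $Q:=\sum_lX_l^2\sum_e\sigma_i\cdot\sigma_j$ is given by
$$Q=\sum_e\Big\{-|\nabla_eu|^2\,\sigma_i\cdot\sigma_j-(N-2)(\nabla_eu\cdot\sigma_i)(\nabla_eu\cdot\sigma_j)+(N-2)\<J_e(\sigma),J_e(u)\>\Big\}.$$
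At $\sigma=u$ this equals $\sum_e|\nabla_eu|^2(N-2-u_i\cdot u_j)$, which is at least $H(u)$ because $N\ge4$. On the support of $\nu_y$, the first two terms in the braces differ from their values at $u$ by $O(\delta|\nabla_eu|^2)$. The third is controlled by Proposition \ref{Pcur} $(1)$. If $\delta$ is so small that $C\sqrt\delta\le1/2$, then
\begin{equation}\label{gain}
\nu_y(Q)\ge H(u)-C\sqrt\delta M_y\ge\frac{M_y}2-\frac{S_y}\beta-\frac1{\sqrt{\beta R}}.
\end{equation}

Apply \eqref{hardy} with $g=g_y$ and $\Phi=-\beta\sum_e\sigma_i\cdot\sigma_j+\Lambda+\log Z$, so that $e^{-\Phi}\dd\sigma\propto q\mu$. We have $X_l^2\Lambda\le\Gamma$. By the concavity of $\log Z$ and \eqref{Gamma}, we also have $X_l^2\log Z\le\bar\Gamma$. Summing over $l$,
$$m(y)\,\nu_y\big(\beta Q-N\Gamma-N\bar\Gamma\big)\le Nn\int|Dg_y|^2q\,\dd\mu .$$
Integrate against $\gamma$, and use \eqref{Gamma}, \eqref{cost} and \eqref{gain}. We obtain
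\begin{equation}\label{MK}
\beta[M_y]\le C_\delta\big(nI+p^2K+\sqrt{\beta/R}\big).
\end{equation}

\smallskip\noindent\emph{Step 3: the cost of the observation.}
In \eqref{CM} take the field $v$ from Proposition \ref{Pcur} $(2)$. If $\beta\ge C_\delta pR$, the sum over $i$ has expectation at most $n2^{-p}\le1$. Since $\tau=C_\delta pR$, we get
$$\nu_y(-\log Z)\le C_\delta p\,(RM_y+1).$$
By \eqref{ent}, \eqref{far} and the bound $-\log Z\le C_\delta pn^3$,
$$K\le1+[\nu_y(-\log Z)]+\EE(-1_{\mathcal F}\log Z)\le C_\delta p\,\big(R[M_y]+1\big).$$
Insert this in \eqref{MK}. If $\beta\ge C_\delta p^3R$, the term $p^3R[M_y]$ is absorbed on the left. Hence
\begin{equation}\label{final}
R[M_y]\le C_\delta\Big(\frac{nR}\beta I+\frac{p^3R}\beta+\sqrt{R/\beta}\Big).
\end{equation}

If $\nu_y(A_s^c)>0$, then two values of $u^y$ are at distance at least $s-18\delta\ge s/2$. By \eqref{R} this forces $RM_y\ge s^2/4$. Therefore
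$$\mu(f^21_{A_s^c})=\PP(\sigma\notin A_s)\le\PP(\mathcal F)+4s^{-2}R[M_y].$$
The claim follows from \eqref{far} and \eqref{final} when $\beta\ge C_{s,\varepsilon}R\log^3n$.
\end{proof}

\section{A Poincar\'e Inequality for Aligned Configurations}

It remains to prove Proposition \ref{Pin}. We do not use convexity of $H$ near the constant configurations. Instead we resample one spin component at a time, and show that this contracts the supremum norm.

\begin{proof}[Proof of Proposition \ref{Pin}]
Let $\mu_o$ be the conditional law of $\sigma$ given $\sigma_o=\be_N$. Invariant functions have the same integral under $\mu$ and $\mu_o$. Write $\pi_i^l=\sigma_i\cdot\be_l$ for $l<N$, and let $|\pi|_\infty=\max_{i,l}|\pi_i^l|$. Put
$$\mathcal D=\{\sigma:\ \sigma_o=\be_N,\ \ \sigma_i\cdot\be_N>0\text{ for all }i,\ \ |\pi|_\infty\le s_0\},\qquad\hat\mu=\mu_o(\,\cdot\,|\mathcal D).$$
Since $A_{s_0}\cap\{\sigma_o=\be_N\}\subset\mathcal D$, it suffices to prove
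\begin{equation}\label{loc}
\Var_{\hat\mu}(f)\le C\frac{nR\log^2n}\beta\,\hat\mu(|Df|^2).
\end{equation}

\smallskip\noindent\emph{Step 1: one component.}
Let $P_l$ be the Markov kernel that resamples $\pi^l$ under $\hat\mu$, given the $\pi^k$ with $k\ne l$. Write
$$r_i=\Big(1-\sum_{k\ne l}(\pi_i^k)^2\Big)^{1/2},\qquad\pi_i^l=r_i\sin\theta_i,\qquad\kappa_e=r_ir_j .$$
On $\mathcal D$ we have $|\nabla_e\theta|\le1/2$. So the conditional law of $\theta$ is $m_\kappa$, conditioned on the box $\{|\theta_i|\le\arcsin(s_0/r_i)\text{ for all }i\}$. We apply the Brascamp--Lieb inequality \cite{BL76} on this convex set, with $U_\kappa''\ge\frac1{50}\mathrm{Id}$. Since $\sum_i\theta_i^2\le(nR/\beta)\|\theta\|_\HH^2$, it gives
\begin{equation}\label{one}
\|f-P_lf\|_{L^2(\hat\mu)}^2\le C\frac{nR}\beta\,\hat\mu(|Df|^2).
\end{equation}

\smallskip\noindent\emph{Step 2: contraction.}
Call $P=P_1\cdots P_{N-1}$ a \emph{sweep}. Let $B=B(N)$ be large, let $T=\lceil B\log n\rceil$, and let $\rho$ be as in Lemma \ref{Lstab}. By the assumption on $\beta$ we may take $\rho$ as small as we like in terms of $B$. In particular $B\rho\le s_0$. By \eqref{gauss},
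$$m_\kappa(|\theta|_\infty>B\rho)\le\epsilon_0:=2n^{1-cB^2}.$$

We couple two chains $\pi,\tilde\pi$ started at arbitrary points of $\mathcal D$. At each update, draw $(\theta,\tilde\theta)$ from the coupling of Lemma \ref{Lstab}. If either sample falls outside its box, redraw it from the conditioned law. Declare a \emph{failure} if either original sample has supremum norm above $B\rho$. This has probability at most $2\epsilon_0$, and without failure nothing is redrawn.

If the current distance is $\ell=|\pi-\tilde\pi|_\infty$, then $|r-\tilde r|_\infty+|\kappa-\tilde\kappa|_\infty\le C\ell$. The new components therefore satisfy
$$\EE\big[|\pi^l-\tilde\pi^l|_\infty;\ \text{no failure}\big]\le C_B\,\rho\,\ell .$$
If $C_B\rho\le1/(4N)$, induction on $l$ shows that a sweep at least halves $\EE[\ell;\text{ no failure so far}]$. After one sweep without failure, both chains lie in $\mathcal D'=\{|\pi|_\infty\le B\rho\}$. After $T+1$ sweeps we thus have
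$$\EE[\ell;\text{ no failure}]\le2B\rho\,2^{-T}.$$

\smallskip\noindent\emph{Step 3: coalescence.}
In the coordinates $\pi$, the density of $\hat\mu$ is proportional to $e^{-\beta H/2}\prod_i(\sigma_i\cdot\be_N)^{-1}$. On the convex set $\mathcal D'$, its logarithm is Lipschitz for $|\cdot|_\infty$ with constant
$$C(\beta n^2B\rho+n)\le\mathsf L:=CBn^4/\rho,$$
because $\beta\rho^2=R\log n\le n^2$.

Consider two states in $\mathcal D'$ at distance $\ell$. Under $P_l$, each stays in $\mathcal D'$ with probability at least $1-\epsilon_0$. Conditionally on that, the two densities of the new component have ratio within $e^{\pm2\mathsf L\ell}$. So with probability at least $1-\epsilon_0-2\mathsf L\ell$ we can make the new components equal while both states stay in $\mathcal D'$. The distance then does not increase. Doing this for each $l$ in one further sweep, we make the chains coincide. The total probability that this does not succeed is at most
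$$2N(T+2)\epsilon_0+CB^2n^42^{-T}.$$
For large $B$ this is at most $1/16$, for all $n\ge2$.

Since $\hat\mu$ is invariant, $P^{T+2}-\hat\mu$ has norm at most $1/8$ on $L^\infty(\hat\mu)$ and at most $2$ on $L^1(\hat\mu)$. By interpolation its norm on $L^2(\hat\mu)$ is at most $1/2$. The $P_l$ are contractions, so
$$\|f-\hat\mu(f)\|_{L^2(\hat\mu)}\le2\|f-P^{T+2}f\|_{L^2(\hat\mu)}\le2(T+2)\sum_l\|f-P_lf\|_{L^2(\hat\mu)} .$$
Together with \eqref{one}, this proves \eqref{loc}.
\end{proof}

\end{document}
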